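# Harmonic functions and flat coordinates of algebraic Frobenius manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For nine algebraic Frobenius manifolds of dimensions 3 and 4, Feigin, Valeri and Wright used computer algebra to express basic invariants of a Coxeter group through flat coordinates of the metric $\eta$. We give a proof of these relations that can be checked by hand. If the intersection form is positive definite at one real point, then every homogeneous harmonic polynomial on the manifold is a polynomial in the flat coordinates of this form. One harmonic function of low degree then forces the monodromy to be finite and produces the basic invariants.

## 1 Introduction

The orbit space of a finite irreducible Coxeter group carries a Frobenius structure with polynomial prepotential [4]. Hertling showed that these are the only irreducible semisimple polynomial examples with positive degrees [7]. Less is known about algebraic prepotentials. In dimension 3, Dubrovin and Mazzocco discovered the manifolds $(H_3)'$ and $(H_3)''$ [5], whose prepotentials were written down by Kato, Mano and Sekiguchi [9]. In dimension 4 there are Pavlyk's $D_4(a_1)$ [11], Dinar's $F_4(a_2)$ [3] and Sekiguchi's series $H_4(k)$ [13]. The prepotentials considered below are polynomials in the flat coordinates $t_i$ of $\eta$ and one algebraic function $Z$. We use them as normalised in [6].

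The intersection form $g$ has its own flat coordinates $x_i$. Feigin, Valeri and Wright related the two coordinate systems as follows [6].

**Theorem 1.1.** *Let $M$ be one of $(H_3)'$, $(H_3)''$, $D_4(a_1)$, $F_4(a_2)$, $H_4(k)$ with $k=1,2,3,4,7$, and let $W$ be the Coxeter group in its name. For suitable orthonormal flat coordinates $x$ of $g$, the basic invariants $y_j(x)$ of $W$ and their derivatives $\partial y_j/\partial t_i$ are polynomials in $t$ and $Z$. They are given explicitly in Sections 3–6. In particular, the $t_i$ are algebraic functions on the orbit space of $W$.*

The proof in [6] finds the harmonic polynomials in $t,Z$ of each fundamental degree, up to 30. It then matches all entries of the intersection form in the coordinates $y_j$, using Mathematica. Aradachi, Nakayama and Sekiguchi later rederived the case $(H_3)'$ from an equivariant cubic map and treated $H_4(9)$, again by direct computation [1]. Michel [10] and Stefanov [14] deduce finiteness of reflection groups from finiteness of braid group orbits. That route gives no formulas, and we do not use it.

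Here the matching of intersection forms is replaced by a Liouville-type argument. For each manifold it remains to check the Laplace equation in the lowest degree, to evaluate $g$ at a point, and to fix a normalisation. The higher invariants are then given by closed formulas in first derivatives of the lower ones. We do not multiply these formulas out; the expansions fill several pages of [6].

The use of the Laplacian comes from [6], and so do the harmonic functions, which we rewrite in a shorter form and verify independently. Lemma 2.2 is an elementary case of the principle that singularities of solutions lie on characteristics [15]. The alternative "finite or the whole orthogonal group" in Theorem 2.5 is familiar from Deligne [2, §4.4].

Section 2 contains the general argument. Sections 3–6 apply it to $H_3$, $D_4$, $F_4$ and $H_4$.

## 2 General approach

### 2.1 Notations

Let $n=3$ or $4$, and put $i^*=n+1-i$ and $\partial_i=\partial/\partial t_i$. The metric is $\eta_{ij}=\delta_{ij^*}$, the unity is $\partial_1$, and the Euler field is $E=\sum d_jt_j\partial_j$ with $1=d_1\ge\dots\ge d_n>0$. Put $r_j=d_j-d_n/2$, so that $r_j+r_{j^*}=1$. We write $\deg\varphi=m$ if $E\varphi=mr_n\varphi$. Subscripts on the prepotential $F$ and on $h,\tau,f,\varphi,B,C$ denote $t$-derivatives. We have
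$$g^{ij}=(r_i+r_j)F_{i^*j^*},\qquad g^{in}=d_it_i,\qquad (1+d_{a^*})\,\partial_aF=\sum_j d_jt_jF_{aj}.$$
The matrix $g-t_1\eta$ does not depend on $t_1$. Define $h$ by $g^{2,n-1}=t_1+h$, and put $\tau=\sum_iF_{ii^*}$. Thus $\tau=3t_1+h$ for $n=3$, and $\tau=4t_1+2h$ for $n=4$.

In every example the equation for $Z$ has the form $t_2=p(Z,t_3,\dots,t_n)$. Hence
$$R=\mathbb C[t,Z]/(t_2-p)=\mathbb C[t_1,Z,t_3,\dots,t_n]$$
is the ring of functions on an affine space $X$, graded with positive degrees. Writing $\partial'_j$ for derivatives at fixed $Z$, we have
$$\partial_2=p_Z^{-1}\partial_Z,\qquad \partial_j=\partial_j'-(\partial'_jp)\,\partial_2\quad(j\neq2). \tag{2.1}$$
Let $D=\{p_Z=0\}$ and $\Sigma=\{\det g^{ij}=0\}$. These hypersurfaces have no common component, since $\pm\det g^{ij}$ is monic in $t_1$. Throughout this section we assume the following.

**(A)** The polynomials $p$ and $F_{ij}$ are real elements of $R$, and $p$ has constant leading coefficient in $Z$. The polynomial $p_Z$ is square-free, and for $n=4$ it is coprime to $\partial_3'p$.

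**(B)** The matrix $g^{ij}$ is positive definite at some real point of $X$.

Points of $X$ are written as $(t_1,Z,t_3,\dots,t_n)$. Values of $g^{ij}$ are found by substitution into the second derivatives of $F$, which are listed in [6]. For $n=4$ the three longest entries can also be obtained from the short ones, because multiplication by $E$ commutes with multiplication by $\partial_2$:
$$\begin{aligned}
F_{222}\,g^{22}&=g^{13}+g^{33}h_3+g^{34}h_4-g^{24}F_{224},\\
F_{222}\,g^{12}&=hF_{224}+g^{33}h_4+g^{34}F_{244}-g^{13}h_2,\\
g^{11}&=g^{22}F_{224}+hh_4+g^{24}F_{244}-g^{12}h_2-g^{13}h_3 .
\end{aligned}\tag{2.2}$$

### 2.2 Laplace operator on Frobenius manifolds

By [4, Lemma 3.4 and Appendix G], the form $g$ is flat, and the gradient $\xi_j=\partial_jx$ of a flat coordinate satisfies
$$\sum_jg^{ij}\,d\xi_j+\sum_jr_j\xi_j\,dF_{i^*j^*}=0,\qquad i=1,\dots,n. \tag{2.3}$$
We take orthonormal flat coordinates of degree 1, namely $x=r_n^{-1}\sum d_jt_j\xi_j$. Then $\sum x_a^2=4t_n/d_n$.

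System (2.3) is holomorphic on $X\setminus\Sigma$, *including the points of $D$*. So the $x_a$ and their gradients are multivalued holomorphic functions there. Let $G\subset O(n,\mathbb C)$ be their monodromy group. Put
$$\Delta=\sum_a\frac{\partial^2}{\partial x_a^2},\qquad \langle\varphi,\psi\rangle=\sum_a\frac{\partial\varphi}{\partial x_a}\frac{\partial\psi}{\partial x_a}=\sum_{i,j}g^{ij}\,\partial_i\varphi\,\partial_j\psi .$$

**Lemma 2.1.** *For homogeneous $\varphi$ we have*
$$\Delta\varphi=\sum_{i,j} g^{ij}\varphi_{ij}+\sum_j r_j\tau_{j^*}\varphi_j,\qquad \Delta(\partial_aF)=(2-r_a)\sum_jF_{aj}\tau_{j^*},$$
$$\Delta(t_n^k\varphi)=t_n^k\Delta\varphi+kr_n(n+2k-2+2\deg\varphi)\,t_n^{k-1}\varphi .$$

*Proof.* The trace of (2.3) shows that the operator in the first formula annihilates each $x_a$. It has the same symbol as $\Delta$, so it equals $\Delta$.

The trace of multiplication by $\partial_j$ is $\tau_j$. Therefore
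$$\sum_{i,j} g^{ij}F_{aij}=\operatorname{tr}(E\circ\partial_a\circ)=\sum_j(2-r_a-r_j)F_{aj}\tau_{j^*},$$
which gives the second formula. The third is the Leibniz rule for $t_n=\frac{r_n}{2}\sum x_a^2$. ∎

**Lemma 2.2.** *A harmonic function that is meromorphic near a generic point of $D$ is holomorphic there.*

*Proof.* By (A), $p_Z$ is a local equation of $D$ and $p_{ZZ}\ne0$ at such a point. Suppose that $\varphi$ has a pole of order $k\geq1$. By (2.1), $\partial_2^2\varphi$ has a pole of order exactly $k+4$, while the $\tau_j$ have at most simple poles. Lemma 2.1 gives
$$\Delta\varphi=g(\theta,\theta)\,\partial_2^2\varphi+(\text{pole of order at most }k+3),\qquad \theta=dt_2-\sum_{j\ge3}(\partial_j'p)\,dt_j .$$
The coefficient of $t_1$ in $g(\theta,\theta)$ is $1$ for $n=3$ and $-2\partial_3'p$ for $n=4$. Since $D$ is invariant under shifts of $t_1$, condition (A) shows that $g(\theta,\theta)$ vanishes on no component of $D$. Hence $\Delta\varphi\neq0$. ∎

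The next statement is the main step.

**Proposition 2.3.** *Every homogeneous harmonic $f\in R$ is a $G$-invariant polynomial in $x$.*

*Proof.* As $\Delta$ is real, we may assume that $f$ has real coefficients. Fix an integer $k>\deg f$. All $x$-derivatives of $f$ are harmonic, so
$$N:=\sum_{a_1,\dots,a_k}\Big(\frac{\partial^kf}{\partial x_{a_1}\cdots\partial x_{a_k}}\Big)^2=2^{-k}\Delta^k(f^2).$$
The right-hand side lies in $R[p_Z^{-1}]$ by Lemma 2.1. The fields $\partial/\partial x_a=\sum g^{ij}(\partial_ix_a)\partial_j$ are meromorphic at generic points of $D$. By Lemma 2.2, no derivative on the left has a pole there. Thus $N\in R$. Its degree is negative, so $N=0$.

By (B), there is an open set of real points outside $D$ on which the $x_a$ can be chosen real. There $N$ is a sum of real squares, so all derivatives of order $k$ vanish. Hence $f$ is a polynomial in $x$. It is $G$-invariant because it is single-valued. ∎

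### 2.3 Coxeter-invariant coordinates

**Proposition 2.4.** *The group $G$ is generated by $n$ reflections. If $\varphi$ is a $G$-invariant polynomial in $x$, then $\varphi$ and all $\partial_j\varphi$ lie in $R$.*

*Proof.* Multiplication operators on the cotangent space are self-adjoint for $g$. At a real point outside $D$ where $g>0$, the Frobenius algebra is therefore semisimple. Near a semisimple point the eigenvalues of $E\circ$ are local coordinates [4, Lecture 3]. So on a generic line in the $t_1$-direction, $\det g^{ij}$ has $n$ simple zeros. Loops around them generate $\pi_1(X\setminus\Sigma)$.

On this line (2.3) reads $g\,\partial_1\xi=-\eta r\xi$, where $r=\operatorname{diag}(r_j)$. If $v$ spans the kernel of $g$ at a zero $t_1=u$, the residue of the system there is $-vv^T\eta r/(v^T\eta v)$. It has rank one, and its trace is $-\frac12$ because $\eta r+r\eta=\eta$. So the local monodromy is a reflection, and $\xi=O((t_1-u)^{-1/2})$ locally uniformly in the other coordinates. In particular, $x$ is bounded near generic points of $\Sigma$.

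A homogeneous invariant $\varphi(x)$ thus extends holomorphically to $X$. It lies in $R$ because the grading is positive. Finally, $\partial_j\varphi\in R[p_Z^{-1}]$ is holomorphic on $X\setminus\Sigma$, so it lies in $R$. ∎

We need Steinberg's theorem in the form proved by Hu [8, Theorem 1.2]: *if a group generated by finitely many reflections acts irreducibly on $\mathbb C^n$, then it acts irreducibly on each $\Lambda^k\mathbb C^n$, $0\le k\le n$.*

**Theorem 2.5.** *Suppose that $R$ contains a non-constant homogeneous harmonic element $f$, but none of degree 2. Then $G$ is a finite irreducible Coxeter group. The homogeneous harmonic elements of $R$ are exactly its homogeneous harmonic invariants.*

*Proof.* Suppose that $V$ is a proper non-zero invariant subspace. If $V$ is non-degenerate, take the squared length of the projection to $V$. Otherwise $V\cap V^\perp$ is invariant and isotropic, hence fixed pointwise by every reflection, and we take the square of a fixed linear form. In both cases we get an invariant quadratic form not proportional to $\sum x_a^2$. Its harmonic part lies in $R$ by Proposition 2.4, a contradiction. So $G$ is irreducible.

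By Proposition 2.3, $G$ lies in the stabiliser of the polynomial $f$ in $O(n,\mathbb C)$. The Lie algebra of this algebraic group is a $G$-submodule of $\mathfrak{so}_n=\Lambda^2\mathbb C^n$. It is proper, since a non-constant harmonic polynomial is not a function of $\sum x_a^2$. By Steinberg's theorem it is zero. So $G$ is finite, and hence conjugate to a real reflection group. The last claim follows from Propositions 2.3 and 2.4. ∎

The group is recognised from its harmonic invariants of low degree. The groups $A_3,B_3,A_4,B_4$ have one in degree 4, up to a factor, and $D_4$ has two independent ones. The groups $H_3$ and $F_4$ have their first non-constant one in degree 6, and $H_4$ in degree 12.

**Lemma 2.6.** *Let $\varphi\in R$ be harmonic and homogeneous of positive degree.*

1. *All $\varphi_j$ lie in $R$. In particular, $\varphi\in\mathbb C[t_3,\dots,t_n]$ if $\deg\varphi<\deg t_2$.*
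2. *If $\varphi_1=0$, then $\varphi_{2,n-1}=0$.*
3. *If $\varphi\in\mathbb C[t_n]$, then $\varphi=0$. The same holds if $n=4$, $\varphi\in\mathbb C[t_3,t_4]$ and $h_2\notin R$.*

*Proof.* Part 1 follows from Propositions 2.3 and 2.4. For part 2, take the coefficient of $t_1$ in $\Delta\varphi$. The first claim of part 3 follows from Lemma 2.1. For the second, $\Delta\varphi\equiv2r_3h_2\varphi_3$ modulo $R$, so $\varphi_3$ vanishes on a component of $D$. This component projects onto the $(t_3,t_4)$-plane, so $\varphi_3=0$. ∎

### 2.4 Relating flat coordinates with basic invariants

In each example, (A) is read off from $p$ and the $F_{ij}$. We then proceed in four steps.

**1)** Exhibit a point as in (B).

**2)** Check that a given $f\in R$, whose degree $m$ is that of $y_{n-1}$, is harmonic.

**3)** Identify $G=W$ by Theorem 2.5 and Lemma 2.6.

**4)** Except for $D_4$, the harmonic part of $y_{n-1}$ must now be $\kappa f$ for a constant $\kappa\ne0$. Find $\kappa$.

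We always have $y_n=\sum x_a^2=4t_n/d_n$. The remaining invariants are read off from identities (3.1), (4.1), (5.1) and (6.1) below. These identities concern the Coxeter groups alone. They are entries of the classical matrices $\langle y_i,y_j\rangle$ of Saito, Yano and Sekiguchi [12], in the normalisation of [6].

For step 4, call a point of $X$ with $t_n\ne0$ *critical* if $\sum_jg^{ij}\partial_j(f/t_n^{m/2})=0$ there for all $i$. This holds if $df$ is proportional to $dt_n$. It also holds if $g$ has rank one, because the last row of $g$ is $E$. At a critical point, the function $w=y_{n-1}/y_n^{m/2}$ satisfies $\langle w,y_j\rangle=0$ for all $j$.

Polynomiality of the $y_j$ and of their derivatives follows from Proposition 2.4. The $y_j$ are algebraically independent, so the $t_i$ are algebraic over $\mathbb C(y)$. Thus the theorems below complete the proof of Theorem 1.1.

## 3 Algebraic Frobenius manifolds related to $H_3$

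The invariants $y_1,y_2,y_3$ have degrees $10,6,2$. Here $y_2$ vanishes on the roots, $\Delta y_2=4y_3^2$, and
$$\langle y_2,y_2\rangle=8y_1+8y_2y_3^2,\qquad \langle y_1,y_2\rangle=28y_2^2y_3+8y_2y_3^4. \tag{3.1}$$
Once $G=H_3$ is known, we therefore have
$$y_2=\kappa f+\tfrac2{21}y_3^3,\qquad y_1=\tfrac18\langle y_2,y_2\rangle-y_2y_3^2. \tag{3.2}$$

**Lemma 3.1.** *At a critical point, $\kappa f/y_3^3$ is one of $-\frac2{21},\ \frac{32}{105},\ -\frac{32}{189}$. The ratio of two distinct values determines both.*

*Proof.* Scale so that $y_3=1$. Then $\langle y_2,y_2\rangle=36w^2$ and $\langle y_1,y_2\rangle=60wy_1$. Eliminating $y_1$ from (3.1) gives $w(5w-2)(27w+2)=0$. The six ratios are distinct. ∎

### 3.1 $(H_3)'$ example

Here $r=(\frac7{10},\frac12,\frac3{10})$, $p=-Z^4-t_3Z$ and
$$h=-\tfrac45Z^5-\tfrac12t_3Z^2,\qquad F_{23}=\tfrac16(t_3^2-t_3Z^3-2Z^6).$$

**Theorem 3.2.** *Relations (3.2) hold with $f=42t_1t_2-14\,\partial_2F-t_3^3$ and $\kappa=\frac{16000}{567}$.*

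*Proof.* At $(0,-1,1)$ we have $g=\operatorname{diag}(\frac3{20},\frac3{10},\frac35)$.

We have $h_2=Z$ and $h_3=\frac12Z^2$. With $S=\frac12t_1Z-\frac34t_3Z^3-\frac{23}{20}Z^6$, Lemma 2.1 gives
$$\Delta(t_1t_2)=S+\tfrac25t_3^2,\qquad \Delta(\partial_2F)=3S+\tfrac34t_3^2,\qquad \Delta(t_3^3)=\tfrac{63}{10}t_3^2 .$$
So $\Delta f=0$.

The degrees of $t_1,t_2,Z$ are $\frac{10}3,\frac83,\frac23$. Lemma 2.6 excludes harmonic elements of degree 2. A harmonic $\varphi$ of degree 4 has $\varphi_1=cZ$ and $\varphi_2=c'Z^2$. Then $\varphi_{12}=0$ gives $c=0$, and $\varphi_{22}=0$ gives $c'=0$. So $\varphi=0$, and $G=H_3$.

At $(-\frac3{10},-1,1)$ the form $g$ has rank one and $f=-1$. At $(0,0,1)$ we have $f_1=f_2=0$ and $f=-\frac{16}9$. By Lemma 3.1, $\kappa=\frac2{21}(\frac{20}3)^3$. ∎

### 3.2 $(H_3)''$ example

Here $r=(\frac56,\frac12,\frac16)$, $p=t_3^2-Z^2$ and $h=-\frac{22}3t_2t_3+\frac{52}{27}t_3^3-4Z^3$.

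**Theorem 3.3.** *Relations (3.2) hold with $f=189t_1+630t_2t_3+400t_3^3$ and $\kappa=\frac8{35}$.*

*Proof.* At $(0,-1,1)$ we have $g=\operatorname{diag}(\frac{25600}{243},\frac{160}{27},\frac13)$. Next,
$$\Delta t_1=-\tfrac{55}9t_2+\tfrac{130}{27}t_3^2-10t_3Z,\qquad \Delta t_2=3Z-\tfrac{11}3t_3,$$
$$\Delta(t_2t_3)=t_3\Delta t_2+\tfrac{11}6t_2,\qquad \Delta(t_3^3)=\tfrac72t_3^2,$$
so $\Delta f=0$.

By Lemma 2.6, a harmonic element of degree 2 is zero, and one of degree 4 has the form $at_2+bt_3^2$. Since $\Delta t_2$ involves $Z$, it is zero too. Hence $G=H_3$.

The form $g$ has rank one at $(-\frac{160}{27},-1,1)$ and at $(\frac{182}{27},0,1)$, where $f=-720$ and $f=2304$. By Lemma 3.1, $720\kappa=\frac2{21}\cdot12^3$. ∎

## 4 Algebraic Frobenius manifold related to $D_4$

Take $y_1=\sum x_a^6$, $y_2=x_1x_2x_3x_4$, $y_3=\sum x_a^4$ and $y_4=\sum x_a^2$. The harmonic quartic invariants are spanned by $\omega_\pm=y_3-\frac12y_4^2\pm4\sqrt{-3}\,y_2$. Differentiation gives
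$$\langle y_3,y_3\rangle=16y_1,\qquad \langle\omega_\pm,\omega_\pm\rangle=8y_4\omega_\mp,\qquad \langle\omega_+,\omega_-\rangle\equiv32y_1\pmod{y_4}. \tag{4.1}$$

For $D_4(a_1)$ we have $r=(\frac34,\frac34,\frac14,\frac14)$ and
$$p=\tfrac1{24}(Z^2-3t_3^2-t_4^2),\qquad h=\tfrac16t_3(2t_4-Z),\qquad g^{33}=\tfrac16(t_4-2Z).$$

**Theorem 4.1.** *In suitable flat coordinates $x$,*
$$y_2=4(4t_1-t_3t_4),\qquad y_3=8(8t_2-3t_3^2+3t_4^2),\qquad y_1=\tfrac1{16}\langle y_3,y_3\rangle .$$

*Proof.* At $(0,-1,0,1)$ we have $g=\operatorname{diag}(\frac1{32},\frac1{32},\frac12,\frac12)$. Put $f=4t_1-t_3t_4$ and $\tilde f=t_4^2+3t_3^2-8t_2$. Since $h_2=-2t_3/Z$, we get
$$\Delta f=6h_4-\tfrac12t_4h_2-2t_3=0,\qquad \Delta\tilde f=3t_4+3t_3h_2+6g^{33}-12h_3=0 .$$
Lemma 2.6 excludes degree 2. We have two independent harmonic quartics, so $G=D_4$.

Substitution of $g^{ij}$ gives
$$\langle f,\tilde f\rangle=4t_4f,\qquad \langle\tilde f,\tilde f\rangle-12\langle f,f\rangle=-8t_4\tilde f .$$
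Thus $\phi_\pm=-8\tilde f\pm16\sqrt{-3}\,f$ satisfy $\langle\phi_\pm,\phi_\pm\rangle=8y_4\phi_\mp$. By (4.1), $\phi_+=a\omega_\pm$ and $\phi_-=a^2\omega_\mp$ with $a^3=1$. The symmetries of the Coxeter graph permute these six solutions transitively. So we may take $\phi_\pm=\omega_\pm$, which is the claim. ∎

## 5 Algebraic Frobenius manifold related to $F_4$

The invariants have degrees $12,8,6,2$. Here $y_3$ vanishes on the short roots, $\Delta y_3=-6y_4^2$, and
$$\begin{gathered}\langle y_3,y_3\rangle=20y_2y_4-4y_3y_4^2,\qquad \langle y_2,y_3\rangle=2y_1-6y_3^2-8y_2y_4^2,\\ \langle y_2,y_2\rangle=-8y_2y_3-y_1y_4+3y_3^2y_4 .\end{gathered}\tag{5.1}$$

For $F_4(a_2)$ we have $r=(\frac56,\frac56,\frac16,\frac16)$. In terms of the variables of [6], we take
$$t_1-\tfrac{48}{13}t_2,\qquad \tfrac{40}{13}t_2,\qquad \tfrac1{40}(13t_3+48t_4),\qquad \tfrac5{12}Z$$
as the new $t_1,t_2,t_3,Z$. This change preserves $\eta$, $\partial_1$ and $E$. It gives
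$$\begin{aligned}
p&=-54(9Z^3-27t_3^2Z-82t_3^3+120t_3^2t_4-40t_4^3),\\
F_{22}&=\tfrac1{20}(9Z+41t_3-20t_4),\\
h&=\tfrac{41}{20}t_2-\tfrac{81}{10}\big(81t_3Z^2+18t_3(41t_3-40t_4)Z+1681t_3^3-4920t_3^2t_4+4800t_3t_4^2-1640t_4^3\big),\\
F_{24}&=-t_2+324\big(9(t_3^2-t_4^2)Z+41t_3^3-120t_3^2t_4+123t_3t_4^2-40t_4^3\big).
\end{aligned}$$

**Theorem 5.1.** *Let $f=t_1-10800\,C$, where $C=t_3^3-3t_3t_4^2+\frac{41}{20}t_4^3$. In suitable flat coordinates $x$,*
$$y_3=-\tfrac2{81}f-\tfrac18y_4^3,\qquad y_2=\frac{\langle y_3,y_3\rangle+4y_3y_4^2}{20y_4},\qquad y_1=\tfrac12\langle y_2,y_3\rangle+3y_3^2+4y_2y_4^2 .$$

*Proof.* Apply (2.2) on $t_3=t_4=1$, and then put $Z=1$ and $t_1=-540$. After dividing the first two rows and columns by 108, the matrix $g$ becomes
$$\begin{pmatrix}588&60&2&-5\\60&450&14&10\\2&14&\frac12&\frac13\\-5&10&\frac13&\frac13\end{pmatrix}.$$
Its trailing principal minors are $\frac13,\frac1{18},3,559$, so (B) holds.

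Put
$$\rho=\frac{t_3(9Z+41t_3-40t_4)}{10(Z^2-t_3^2)},\qquad S=(t_3^2-t_4^2)\rho+\tfrac3{20}(6t_3Z+41t_3^2-80t_3t_4+41t_4^2).$$
Then $h_2=\frac{41}{20}+\rho$, $h_4=6480S$ and $\Delta C=S$. Since $\Delta t_1=\frac53h_4$, we get $\Delta f=0$. Lemma 2.6 excludes degrees 2 and 4. As $\deg f=6$, we have $G=F_4$ and $y_3=\kappa f-\frac18y_4^3$.

The first identity in (5.1) gives $y_2=t_1A+B$, where $B$ is free of $t_1$ and
$$A=\alpha t_3+\beta t_4,\qquad \alpha=540\kappa^2,\qquad \beta=-\tfrac{1107}2\kappa^2-3\kappa,$$
$$B_2=\frac{\kappa^2}{240t_4}\Big(\tfrac53F_{244}+2f_3F_{224}+\tfrac13f_3^2F_{222}\Big)=-\tfrac{27}2\kappa^2(3Z-41t_3+40t_4).$$
Eliminate $y_1$ from the other two identities and take the coefficient of $t_1^2$. This gives
$$\langle A,A\rangle+2\beta A+2\alpha B_2+6\kappa\beta t_4=-8\kappa A .$$
At $Z=t_3=0$, $t_4=1$ it becomes $(\beta+3\kappa)^2-\alpha^2=9\kappa^2$, so $\kappa=\pm\frac2{81}$. The symmetry of the Coxeter graph changes the sign of the harmonic sextic invariant, so either sign may be chosen. ∎

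## 6 Algebraic Frobenius manifolds related to $H_4$

The invariants have degrees $30,20,12,2$. Here $y_3$ vanishes on the roots, $\Delta y_3=-12y_4^5$, and
$$\begin{aligned}
\langle y_3,y_3\rangle&=44y_2y_4-8y_3y_4^5,\\
\langle y_2,y_3\rangle&=-30y_1+8y_3^2y_4^3-24y_2y_4^5,\\
\langle y_1,y_3\rangle&=-80y_2^2-\tfrac{16}3y_3^3y_4^2-16y_2y_3y_4^4-40y_1y_4^5,\\
\langle y_2,y_2\rangle&=\tfrac{152}3y_3^3y_4-56y_2y_3y_4^3+20y_1y_4^4 .
\end{aligned}\tag{6.1}$$
Once $G=H_4$ is known, we therefore have
$$y_3=\kappa f-\frac{y_4^6}{14},\qquad y_2=\frac{\langle y_3,y_3\rangle+8y_3y_4^5}{44y_4},\qquad y_1=\frac{8y_3^2y_4^3-24y_2y_4^5-\langle y_2,y_3\rangle}{30}. \tag{6.2}$$
To prove that $G=H_4$, it suffices to exclude harmonic elements of degrees $2,4,6$.

**Lemma 6.1.** *At a critical point, $\kappa f/y_4^6$ is one of $\frac1{14},\ -\frac3{350},\ -\frac{65}{3402},\ -\frac5{224}$. The ratio of two distinct values determines both.*

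*Proof.* Scale so that $y_4=1$. The first three left-hand sides in (6.1) then equal $144w^2$, $240wy_2$ and $360wy_1$. Eliminating $y_2$ and $y_1$ gives $w(25w+2)(243w+22)(32w+3)=0$. The twelve ratios are distinct. ∎

### 6.1 $H_4(1)$ example

Here $r=\frac1{20}(19,11,9,1)$, $p=Z^2+12t_3t_4-4t_4^6$ and
$$h=-8t_3^2-t_4Z^3-2t_2t_4^4+64t_3t_4^5+8t_4^{10}.$$

**Theorem 6.2.** *Relations (6.2) hold with $f=21t_2+308t_3t_4-220t_4^6$ and $\kappa=2^{11}5^4/7$.*

*Proof.* At $(0,2,0,1)$ we have $g=\operatorname{diag}(5000,200,\frac52,\frac1{10})$. Since $h_2=-\frac32t_4Z-2t_4^4$ and $h_3=-16t_3+18t_4^2Z+64t_4^5$, we get
$$\Delta f=\tfrac{231}{10}h_3+308\big(\tfrac9{10}t_4h_2+\tfrac65t_3\big)-924t_4^5=0 .$$
As $\deg t_3=10$, Lemma 2.6 gives $G=H_4$.

The form $g$ has rank one at $(\frac{7896}{25},0,\frac{17}5,1)$ and at $(-\frac{616}{25},0,\frac15,1)$, where $f=1600$ and $f=-192$. By Lemma 6.1, $1600\kappa=40^6/14$. ∎

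### 6.2 $H_4(2)$ example

Here $r=\frac1{15}(14,11,4,1)$ and $p=Z^3-12t_4^4Z-11t_4^6+\frac{27}4t_3^2t_4$. With $S=(Z-2t_4^2)^2$,
$$h=-\tfrac{27}4t_3^3-15t_3t_4S,\qquad g^{33}=\tfrac{16}{27}S-8t_4^4 .$$

**Theorem 6.3.** *Relations (6.2) hold with $f=112t_2+2079t_3^2t_4+5940t_4^6$ and $\kappa=-\frac{15000}7$.*

*Proof.* At $(0,\frac{1-3\sqrt5}2,0,1)$ we have $g=\operatorname{diag}(48600\sqrt5,\,2430,\,\frac83\sqrt5,\,\frac2{15})$. Since $h_3=-\frac{81}4t_3^2-15t_4S-\frac{27}2t_3t_4h_2$, we get
$$\Delta f=\tfrac{2464}{15}h_3+2079\big(\tfrac{16}{15}t_3t_4h_2+2t_4g^{33}+\tfrac85t_3^2\big)+33264t_4^5=0 .$$
As $h_2=-10t_3t_4/(Z+2t_4^2)\notin R$, Lemma 2.6 gives $G=H_4$.

On $t_1=t_3=0$, both $f_1,f_3$ and $g^{12},g^{14},g^{23},g^{34}$ vanish. A point there is thus critical if $g^{22}g^{44}=(g^{24})^2$. This holds at $(0,-7,0,1)$ and $(0,2,0,1)$, where $f=-24300$ and $f=2916$. By Lemma 6.1, $-24300\kappa=30^6/14$. ∎

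### 6.3 $H_4(3)$ example

Here $r=\frac1{12}(11,7,5,1)$. With $v=\frac{56}{25}(t_3-t_4^3)$,
$$\begin{aligned}
p&=Z^4+4v(Z+t_4)+\tfrac{272}{25}t_4^4,\\
175h&=-125Z^6-300t_4Z^5-250vZ^3-750vt_4Z^2-1200t_2t_4^2-2200vt_4^3+1472t_4^6,\\
1568g^{33}&=250Z^5+625vZ^2+625t_2t_4-4000vt_4^2-4448t_4^5 .
\end{aligned}$$

**Theorem 6.4.** *Relations (6.2) hold with $\kappa=64$ and*
$$f=875t_1+8624t_3^2+4125t_2t_4^2+66528t_3t_4^3+\tfrac{114048}7t_4^6 .$$

*Proof.* At $(0,2,0,1)$ we have $g=\operatorname{diag}(\frac{2^{17}3^9}{5^57^2},\frac{2^{13}3^5}{5^5},\frac{216}{49},\frac16)$. With $S=Z^2+2t_4Z$, we find $h_2=-\frac{15}{14}S-\frac{48}7t_4^2$ and
$$175(h_4+3t_4^2h_3)=-300Z^5+1500vt_4Z+8160t_4^3S-2400t_2t_4-6600vt_4^2+8832t_4^5 .$$
Hence
$$\begin{aligned}\tfrac1{11}\Delta f={}&\tfrac{875}6(h_4+3t_4^2h_3)+1568g^{33}+\tfrac56(1568t_3+6048t_4^3)h_2\\&+1375t_2t_4+30240t_3t_4^2+10368t_4^5=0 .\end{aligned}$$
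By Lemma 2.6, a non-zero harmonic element of degree $2$, $4$ or $6$ could only be a multiple of $t_3+ct_4^3$. This is impossible because $h_2$ involves $Z$. So $G=H_4$.

By (6.2), the coefficient of $t_1$ in $y_2$ is
$$A=\kappa^2\big(\tfrac{109375}8t_2+465500t_3t_4\big)+\text{const}\cdot t_4^4 .$$
The coefficient of $t_1^3$ in the last identity of (6.1) gives $2\,\partial_2A\,\partial_3A=1216(875\kappa)^3t_4$. Hence $\kappa=64$. ∎

### 6.4 $H_4(4)$ example

Here $r=\frac1{10}(9,9,1,1)$. In terms of the variables of [6], we take $t_1-2t_2$ and $t_3+2t_4$ as the new $t_1$ and $t_3$. This change preserves $\eta$, $\partial_1$ and $E$. Writing $s=t_3$ and $u=t_4$, we get
$$\begin{aligned}
p={}&Z^5+10(s^2-u^2)Z^3+20u(3s^2+u^2)Z^2-15(s^2-u^2)^2Z+15s^4u+170s^2u^3-77u^5,\\
F_{22}={}&-2Z-u,\\
h={}&10sZ^4+80suZ^3-60s(s^2-u^2)Z^2+40su(3s^2+17u^2)Z-600s^3u^2+1600su^4,\\
F_{24}={}&-t_2-10uZ^4+40(s^2+u^2)Z^3+60u(s^2-u^2)Z^2+(30s^4+1020s^2u^2-770u^4)Z\\&-300s^4u+3200s^2u^3+2420u^5 .
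\end{aligned}$$
The conditions on $p_Z$ in (A) are seen by setting $s=1$, $u=0$.

**Theorem 6.5.** *Relations (6.2) hold with $\kappa=\frac{16000}{81}$ and*
$$f=11(t_1s-t_2u)-\partial_2F+495\,C,\qquad C=s^6+15s^4u^2-45s^2u^4-\tfrac{45}7u^6 .$$

*Proof.* At $(0,-\frac{1+3\sqrt5}2,0,1)$ we have $g=\operatorname{diag}(2460375\sqrt5,\,820125,\,\frac35\sqrt5,\,\frac15)$. Lemma 2.1 gives
$$\begin{aligned}\tfrac5{11}\Delta f={}&8(F_{24}+sh_4)-hh_2+(2Z-8u)h_3-12t_2\\&+45\big(h_2C_3-(2Z+u)C_{33}+2sC_{34}+uC_{44}+2C_4\big).\end{aligned}$$
Insert $h_j=\partial_j'h-h_2\partial_j'p$ for $j=3,4$. The coefficient of $h_2$ is then
$$-8s\,\partial_4'p-h-(2Z-8u)\partial_3'p+45C_3=-10s\,p_Z,$$
and the other terms add up to $20s\,\partial_3'p$. Since $h_2=2\partial_3'p/p_Z$, we get $\Delta f=0$. Also $h_2\notin R$, so Lemma 2.6 gives $G=H_4$.

At $(0,1,0,1)$ we have $g^{22}g^{44}=(g^{24})^2$, and this point is critical as in Section 6.2. At $(0,5,0,1)$ we have $f_1=f_2=f_3=0$. The values of $f$ at these points are $-\frac{19440}7$ and $-\frac{130000}{21}$. By Lemma 6.1, $\frac{19440}7\kappa=\frac3{350}\cdot20^6$. ∎

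### 6.5 $H_4(7)$ example

Here $r=\frac1{20}(17,13,7,3)$. With $u=\frac85t_4$ and $v=16t_3$,
$$p=Z^8+4uZ^5+4vZ^3-5u^2Z^2+5uv .$$
The variables $Z,u,v,t_2,t_1$ have degrees in the ratio $1:3:5:8:10$. We record homogeneous functions at $Z=1$:
$$\begin{aligned}
672F_{22}={}&8+35u+42v-70u^2,\\
15h={}&4+12v-75u^2-75uv+125u^3-30v^2,\\
180F_{24}={}&2-20u-12v-105u^2-165uv+100u^3-90v^2+150u^2v-625u^4,\\
\tfrac{195}8F_{33}={}&-128-1456u-1872v-1560u^2-9360uv+11375u^3-6240v^2\\&+17550u^2v-16250u^4+975uv^2,\\
\tfrac{225}4F_{34}={}&-64-400u-624v+800u^2-1800uv+5500u^3-1440v^2+7875u^2v\\&-5000u^4+2250uv^2-3750u^3v+675v^3-12500u^5 .
\end{aligned}$$

**Theorem 6.6.** *Relations (6.2) hold with $\kappa=-11\cdot5^8/(2^43^8)$ and*
$$f=3t_1t_2-\tfrac{13}{11}\partial_3F-\tfrac95t_2v^2+u\psi,\qquad \psi=27t_1v-112\,\partial_2F+\tfrac{27}2v^3+\tfrac{1125}{14}u^5 .$$

*Proof.* At $(0,-2,0,1)$ we have $g=\operatorname{diag}(\frac{2^{17}3^3}{5^4},\frac{2^{15}3^3}{5^3},\frac6{25},\frac3{10})$. At $Z=1$, formula (2.1) gives
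$$6h_2=2-5u,\qquad \tfrac{15}8h_3=-16-100u-120v+125u^2,$$
$$\tfrac{15}4h_4=-8-20u-40v+100u^2+25uv .$$
By Lemma 2.1, $\Delta f$ is the sum of the four terms
$$\begin{aligned}
\mathrm I&=\Delta\big(3t_1t_2-\tfrac{13}{11}\partial_3F\big)=\tfrac65(F_{34}+t_2h_4)-\tfrac{39}{10}(F_{33}h_2+hh_3),\\
\mathrm{II}&=-\tfrac95\Delta(t_2v^2)=-\tfrac95\big(\tfrac{13}{10}v^2h_3+\tfrac{112}5t_2(vh_2+16F_{22})+64v(t_1+h)\big),\\
\mathrm{III}&=u\Delta\psi=u\big(432(F_{24}+t_3h_4)-\tfrac{1512}5(hh_2+F_{22}h_3)+\tfrac{2268}5v(vh_2+32F_{22})+\tfrac{8100}7u^4\big),\\
\mathrm{IV}&=\tfrac{144}{25}\psi .
\end{aligned}$$
Their exact coefficients at $Z=1$ are as follows. Every row sums to zero.

| | I | II | III | IV |
|---|---|---|---|---|
| $t_1v$ | 0 | −115.2 | 0 | 115.2 |
| $1$ | 11.776 | −7.68 | 0 | −4.096 |
| $u$ | 90.88 | −64.32 | 8.64 | −35.2 |
| $v$ | 156.672 | −115.2 | 0 | −41.472 |
| $u^2$ | −310.4 | −28.8 | 345.6 | −6.4 |
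| $uv$ | 129.6 | −354.24 | 397.44 | −172.8 |
| $v^2$ | 384 | −287.232 | 0 | −96.768 |
| $u^3$ | −1300 | 436.8 | 583.2 | 280 |
| $u^2v$ | −4320 | 1080 | 2937.6 | 302.4 |
| $uv^2$ | −2532 | 566.4 | 1965.6 | 0 |
| $v^3$ | −484.8 | 380.16 | 0 | 104.64 |
| $u^4$ | 5150 | −336 | −4590 | −224 |
| $u^3v$ | 5760 | −792 | −4968 | 0 |
| $u^2v^2$ | 690 | 12 | −702 | 0 |
| $u^5$ | −4600 | 0 | 27000/7 | 5200/7 |

We have $\deg t_1=\frac{20}3$, $\deg t_2=\frac{16}3$ and $h_2\notin R$. So Lemma 2.6 excludes degrees 2 and 4. A harmonic $\varphi$ of degree 6 has $\varphi_1=0$ and $\varphi_2=cZ$. Then $\varphi_{23}=0$ gives $c=0$, and hence $\varphi=0$. Thus $G=H_4$.

At $t_1=\frac{594}5$, $Z=1$, $u=-2$, $v=6$, the form $g$ has rank one and $f/u^6=-\frac{45000}{77}$. At $t_1=Z=v=0$, the derivatives $f_1,f_2,f_3$ vanish, because their degrees are not integer multiples of $\deg u$. There $f/u^6=\frac{325000}{2079}$. The ratio of the second value to the first is $-\frac{65}{243}$. By Lemma 6.1, $-\frac{45000}{77}\kappa=\frac1{14}(\frac{25}3)^6$. ∎

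## References

[1] R. Aradachi, H. Nakayama, J. Sekiguchi, *Flat coordinates of Frobenius prepotentials related with the reflection groups of types $H_3$ and $H_4$*, arXiv:2604.27416.

[2] P. Deligne, *La conjecture de Weil II*, Publ. Math. IHÉS 52 (1980).

[3] Y. Dinar, *On classification and construction of algebraic Frobenius manifolds*, J. Geom. Phys. 58 (2008).

[4] B. Dubrovin, *Geometry of 2D topological field theories*, in Lecture Notes in Math. 1620, Springer, 1996.

[5] B. Dubrovin, M. Mazzocco, *Monodromy of certain Painlevé-VI transcendents and reflection groups*, Invent. Math. 141 (2000).

[6] M. Feigin, D. Valeri, J. Wright, *Flat coordinates of algebraic Frobenius manifolds in small dimensions*, J. Geom. Phys. 200 (2024), 105151; arXiv:2309.01577.

[7] C. Hertling, *Frobenius manifolds and moduli spaces for singularities*, Cambridge University Press, 2002.

[8] H. Hu, *On exterior powers of reflection representations*, arXiv:2306.16946.

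[9] M. Kato, T. Mano, J. Sekiguchi, *Flat structure on the space of isomonodromic deformations*, SIGMA 16 (2020), 110.

[10] J. Michel, *Hurwitz action on tuples of Euclidean reflections*, J. Algebra 295 (2006).

[11] O. Pavlyk, *Solutions to WDVV from generalized Drinfeld–Sokolov hierarchies*, arXiv:math-ph/0003020.

[12] K. Saito, T. Yano, J. Sekiguchi, *On a certain generator system of the ring of invariants of a finite reflection group*, Comm. Algebra 8 (1980).

[13] J. Sekiguchi, *The construction problem of algebraic potentials and reflection groups*, arXiv:2312.15888.

[14] A. Stefanov, *Finite orbits of the braid group action on sets of reflections*, arXiv:math-ph/0409026.

[15] M. Zerner, *Domaines d'holomorphie des fonctions vérifiant une équation aux dérivées partielles*, C. R. Acad. Sci. Paris 272 (1971).
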